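\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\ii{\sqrt{-1}}
\def\iddbar{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rm}{Rm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Yu's theorem]{A short proof of Yu's theorem on Wu-Zheng's splitting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\"ahler-Ricci flow, bisectional curvature, Ricci rank, splitting theorem}
\subjclass[2020]{Primary 53E30; Secondary 53C55}

\begin{abstract}
By a theorem of Cao, the Ricci tensor of a complete K\"ahler-Ricci flow with bounded nonnegative bisectional curvature has constant rank at positive times. Yu identified this rank with the maximal rank of the initial Ricci tensor, and so proved Wu-Zheng's splitting conjecture for bounded curvature. We give a short proof of Yu's theorem that needs no result on nullity foliations. The key step is Cartan's formula, applied to the Ricci form and the geodesic flow.
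\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Cao \cite[Theorem 2.1]{cao} on the K\"ahler-Ricci flow
\begin{equation}\label{eqn-flow}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}.
\end{equation}
Manifolds are connected. As in \cite{cao,Shi}, solutions of \eqref{eqn-flow} are complete and have bounded curvature on compact time intervals (see Remark \ref{rem-bound} on this convention).

\begin{thm}[Cao]\label{thm-cao}
Suppose that $g(t)$, $0\le t<T$, solves \eqref{eqn-flow} on $M^n$, and that the holomorphic bisectional curvature of $g(0)$ is bounded and nonnegative. Then $R_{i\bar j}\ge0$, and $R_{i\bar j}$ has the same rank $k$ at all points of $M\times(0,T)$. On the universal cover $\tilde M$, the flow is the product of the flat $\C^{n-k}$ and a flow on a complex manifold $N^k$.
\end{thm}

Here the nonnegativity of the bisectional curvature for $t>0$ is due to Shi \cite{Shi}. Cao works with noncompact simply connected manifolds and $t>0$. The form above follows by passing to $\tilde M$, or to $\tilde M\times\C$ if $\tilde M$ is compact, and letting $t\to0$.

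The \emph{Ricci rank} of a K\"ahler metric is the largest rank that $R_{i\bar j}$ attains on the manifold. The purpose of this note is to give a simpler proof of the main theorem of \cite{Yu}, which determines $k$ from the initial metric.

\begin{thm}[Yu]\label{thm-rank}
In the situation of Theorem \ref{thm-cao}, denote the Ricci rank of $g(0)$ by $r$. Then
\[
\rank R_{i\bar j}(x,t)=r\qquad\text{for all }(x,t)\in M\times(0,T).
\]
\end{thm}

The interest of this result comes from a conjecture in \cite{Wu-Zheng}.

\begin{conjecture}[Wu-Zheng]
If a complete K\"ahler manifold $M^n$ has nonnegative holomorphic bisectional curvature and Ricci rank $r$, then $\tilde M$ splits holomorphically and isometrically as $\C^{n-r}\times N^r$.
\end{conjecture}

The compact case goes back to Howard-Smyth-Wu \cite{HSW}, and Wu-Zheng \cite{Wu-Zheng,Wu-Zheng-2} treated real analytic metrics with $r\le2$. By \cite{Shi}, every complete K\"ahler metric of bounded curvature is the initial value of a solution of \eqref{eqn-flow}. So Theorems \ref{thm-cao} and \ref{thm-rank} have the following consequence.

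\begin{thm}[Yu]
Wu-Zheng's conjecture holds for metrics of bounded holomorphic bisectional curvature.
\end{thm}

Yu's proof of Theorem \ref{thm-rank} rests on the structure theory of the Ricci kernel. By Wu-Zheng \cite{Wu-Zheng}, this kernel is a foliation with flat, totally geodesic leaves on the set of maximal rank. By a theorem of Ferus \cite{Ferus}, the leaves are complete. They are therefore covered by $\C^{n-r}$, where the Liouville theorem for plurisubharmonic functions applies. Liu \cite{Liu} later adapted this argument to nonpositive bisectional curvature.

We use none of this structure theory, and we construct no leaves. The Ricci form is closed, so by Cartan's formula it is invariant under the geodesic flow in its own null directions. Its rank therefore cannot drop along such a geodesic. The exponential map then gives an explicit entire curve in each null direction, and one such curve at a time is all that is needed. Besides the first conclusion of Theorem \ref{thm-cao} (nonnegativity and constant rank), the tools are the Bianchi identity, Cartan's formula, the Jacobi equation and Liouville's theorem in one variable.

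The idea of ending with a Liouville theorem for the logarithm of the volume ratio (Step 3 below) is Yu's. The linear algebra in \eqref{eqn-null} is standard and appears in \cite{Wu-Zheng-2}. The conclusion of Step 1 is a special case of the completeness theorem for nullity foliations \cite{Ferus,Maltz}. From that theory we take the use of the Bianchi identity and the idea of carrying an invariant to the end of a geodesic. The simplification lies in choosing the Ricci form as that invariant, which reduces the completeness theorem to a few lines, and in replacing the leaves by the explicit curves of Step 2.

\section{Proof of Theorem \ref{thm-rank}}

In this section, $\rho_t=\ii R_{i\bar j}\,dz^i\wedge d\bar z^j$ is the Ricci form of $g(t)$, and $\rho=\rho_0$. The connection $\nabla$, the curvature tensor $\Rm$ and all geodesics are those of $g(0)$.

\begin{proof}[Proof of Theorem \ref{thm-rank}]
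Call a real tangent vector $v$ \emph{null} if $\iota_v\rho=0$. Let $\Omega$ be the open set where $\rho$ has its maximal real rank $2r$, and let $L\subset TM$ consist of the null vectors based in $\Omega$. It is a smooth $J$-invariant vector bundle over $\Omega$. We have
\begin{equation}\label{eqn-null}
v\text{ is null}\iff \Rm\text{ vanishes whenever one of its arguments is }v.
\end{equation}
Indeed, let $v$ be null and $\xi=v-\ii Jv$. The semipositive Hermitian form $\eta\mapsto\Rm(\xi,\bar\xi,\eta,\bar\eta)$ has trace zero, so it vanishes. Cauchy-Schwarz for the semipositive form $\zeta\mapsto\Rm(\zeta,\bar\zeta,\eta,\bar\eta)$ gives $\Rm(\xi,\bar\zeta,\eta,\bar\eta)=0$ for all $(1,0)$-vectors $\zeta,\eta$. Now polarize in $\eta$. The converse follows by taking a trace.

\smallskip
\noindent\emph{Step 1. A geodesic $\gamma$ with $\gamma'(0)\in L$ has $\gamma'(s)\in L$ for all $s\ge0$.}

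Let $V$ be a local section of $L$, and expand the Bianchi identity
\[
(\nabla_V\Rm)(X,Y)V+(\nabla_X\Rm)(Y,V)V+(\nabla_Y\Rm)(V,X)V=0
\]
by the Leibniz rule. By \eqref{eqn-null}, every term containing an undifferentiated $V$ as an argument of $\Rm$ vanishes. What remains is $\Rm(X,Y)\nabla_VV=0$, so $\nabla_VV$ is null. The geodesic spray $S$ at $v=V(x)$ is $dV(v)$ minus the vertical lift of $\nabla_vV$. Hence $S$ is tangent to $L$.

Let $\pi:TM\to M$ be the projection and $\Phi_s$ the geodesic flow on $TM$, which is defined for all $s$. On $L$, the closed form $\pi^*\rho$ satisfies $\iota_S\pi^*\rho=0$, because $d\pi(S_v)=v$ is null. By Cartan's formula, the local flow of $S|_L$ preserves $\pi^*\rho|_L$. So if $[0,b)$ is the maximal forward interval of the integral curve of $S|_L$ through $v=\gamma'(0)$, then
\begin{equation}\label{eqn-cartan}
(\pi\circ\Phi_s)^*\rho=\pi^*\rho\quad\text{on }T_vL,\qquad 0\le s<b.
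\end{equation}
Suppose $b<\infty$. By continuity, \eqref{eqn-cartan} holds at $s=b$, and $\gamma'(b)$ is null. The right side of \eqref{eqn-cartan} has rank $2r$, since $\pi|_L$ is a submersion. Thus $\rho$ has rank at least $2r$ at $\gamma(b)$. This means that $\gamma'(b)\in L$, so the integral curve continues past $b$, a contradiction.

\smallskip
\noindent\emph{Step 2. For $x\in\Omega$ and $v\in L_x$, the smooth map
\[
\phi:\C\to M,\qquad\phi(se^{\ii\theta})=\exp_x\big(s\cos\theta\,v+s\sin\theta\,Jv\big),
\]
is holomorphic, and $\phi^*\rho=0$.}

By Step 1, $\partial_s\phi$ is null, so $\phi^*\rho=0$. By \eqref{eqn-null}, the Jacobi equation for $Y=\partial_\theta\phi$ along each ray reduces to $Y''=0$. Its initial values are $Y(0)=0$ and $Y'(0)=J\partial_s\phi$. Since $J\partial_s\phi$ is parallel along the ray, we get $\partial_\theta\phi=sJ\partial_s\phi$. This is the Cauchy-Riemann equation in polar coordinates.

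\smallskip
\noindent\emph{Step 3. The integer $k$ of Theorem \ref{thm-cao} equals $r$.}

Fix $t\in(0,T)$. By \eqref{eqn-flow}, with $R$ the scalar curvature, the function
\[
u_t=\log\frac{\det g_{i\bar j}(0)}{\det g_{i\bar j}(t)}=\int_0^tR(\cdot,\tau)\,d\tau
\]
is bounded on $M$, and $\rho_t=\rho+\iddbar u_t$. For $\phi$ as in Step 2,
\[
\iddbar(u_t\circ\phi)=\phi^*\rho_t\ge0.
\]
A subharmonic function on $\C$ that is bounded above is constant, so $\phi^*\rho_t=0$. At the origin this says $\rho_t(v,Jv)=0$, and so $\iota_v\rho_t=0$ because $\rho_t\ge0$. Hence $L_x\subset\ker\rho_t$, which gives $k\le r$. On the other hand $\rho_t(x)\to\rho(x)$ as $t\to0$, and rank is lower semicontinuous, so $k\ge r$.
\end{proof}

\begin{rem}\label{rem-bound}
In \cite{Yu}, Theorem \ref{thm-cao} is worded with a curvature bound only at $t=0$, although the proofs in \cite{cao,Yu} use a bound for $t>0$ as well. Our deduction of Theorem \ref{thm-rank} from Theorem \ref{thm-cao} is valid under either reading. It needs only an upper bound for $u_t$ at one positive time, and this follows from completeness and $\rho_t\ge0$, as we now check.

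Let $\omega_t$ be the K\"ahler form. Choose $\tau\in(0,T)$ with $\tau\rho\le\omega_0/2$, and put $w=\int_0^\tau u_t\,dt$. As $u_t\geq0$ is nondecreasing in $t$, we have $\frac\tau2u_{\tau/2}\le w\le\tau u_\tau$. Integrating \eqref{eqn-flow} gives
\[
\omega_\tau+\iddbar w=\omega_0-\tau\rho\ge\omega_0/2.
\]
Taking the trace with respect to $\omega_\tau$ and using the arithmetic-geometric mean inequality, we get
\[
n+\Delta_{g(\tau)}w\ge\tfrac n2e^{u_\tau/n}\ge\tfrac n2e^{w/(n\tau)}.
\]
If $w$ were unbounded, the Omori-Yau maximum principle \cite{Cheng-Yau}, applied to $-e^{-w/(2n\tau)}$ on $(M,g(\tau))$, would give a sequence of points along which $w\to\infty$ and $\Delta_{g(\tau)}w\le o(e^{w/(n\tau)})$. This is impossible, so $u_{\tau/2}$ is bounded. For uniqueness of solutions without an a priori curvature bound, see \cite{Huang-Peng}.
\end{rem}

\end{document}
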